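# The stationary Poisson Hypothesis for counting-neuron networks at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Replica-mean-field formulas for stationary firing rates rest on the Poisson Hypothesis, which for neural networks has been proved only on finite time intervals. We prove it in the stationary regime for networks of counting neurons on any directed graph, with no restriction on the coupling strength. From any initial state of the $M$-replica network, the error at time $t$ is $O(e^{-ct}+M^{-1/2})$. The proof rests on a nonlinear inequality stating that a counting neuron contracts the relative fluctuations of its input rate in $L^2$. The same inequality gives global stability of the classical mean-field limit of leaky linear Galves–Löcherbach networks, for every excitatory weight matrix.

## 1. Introduction

### The model

Fix $K\ge1$ and parameters $b_i>0$, $\mu_i>0$, $\nu_i\ge0$, $a_{ij}\in[0,1]$ for $1\le i,j\le K$. For $M\ge2$, the *$M$-replica network* has neurons $(n,i)$ with $n\le M$ and $i\le K$. Neuron $(n,i)$ carries a count $Z_{n,i}\in\mathbb N_0$ and spikes at rate
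$$\lambda_{n,i}=b_i+\mu_iZ_{n,i}.$$
When $(n,j)$ spikes, its count is reset to $0$. Then, independently for each $i$ and with probability $a_{ij}$, the count of one neuron $(n',i)$ increases by $1$, where $n'$ is uniform among the other replicas. Each count also increases by $1$ at the external rate $\nu_i$.

For $\nu=0$ and $a_{ij}\in\{0,1\}$, this is the linear Galves–Löcherbach replica network without relaxation of Baccelli and Taillefumier [3], with weights $\mu_{ij}=\mu_ia_{ij}$. The complete graph with identical neurons is the *counting-neuron model*, the motivating example of [2] and [3].

A *Poisson neuron* with input rate $B(t)$ is a single count $Z$ that increases by $1$ at rate $B(t)$ and is reset at rate $b+\mu Z$. For constant $B$, its stationary law $\pi$ and firing rate $F(B)$ satisfy
$$\frac{\pi_n}{\pi_{n-1}}=\frac{B}{B+b+\mu n},\qquad \frac1{F(B)}=\int_0^\infty e^{-(b+B)\tau+B(1-e^{-\mu\tau})/\mu}\,d\tau .$$
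The *stationary Poisson Hypothesis*, conjectured in [3], says that the neurons of the stationary network become independent Poisson neurons as $M\to\infty$, with constant rates solving
$$\beta_i^*=F_i(B_i^*),\qquad B_i^*=\nu_i+\sum_ja_{ij}\beta_j^*. \tag{1}$$

### Previous results

Baccelli, Davydov and Taillefumier [2] proved the Poisson Hypothesis for a general class of discrete-time networks, over finitely many steps and from asymptotically independent initial states. They asked whether independence eventually emerges from arbitrary initial states.

Davydov [8, 9] proved finite-horizon results in continuous time. Avitabile and Davydov [1] obtain an error $C_t/\sqrt M$ at each fixed time $t$. These results do not identify the stationary regime, where the hypothesis is still being assumed [13]. The distinction matters: for queueing networks, the long-time hypothesis holds in some models [15] and fails in others through spontaneous oscillations [16].

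For classical mean-field limits of neurons with reset, global convergence is known at weak coupling [5], for one population without leak [10], and for saturating rates under conditions on the parameters [12]. There is also a criterion for local stability [4], and oscillations can occur for nonlinear rates [6].

### Results

The *history* of a neuron on a time interval consists of its count, its spike times, and its arrival times labelled by their source class (or as external). Constants $C,c>0$ depend only on the parameters of the model and may change from line to line.

**Theorem 1.** *For all parameter values, the following hold.*

*(a) The system (1) has exactly one nonnegative solution $\beta^*$.*

*(b) Take any $M\ge2$, any initial law, any set of $\ell$ neurons, $t\ge1$ and $T\ge0$. The joint history of these neurons on $[t,t+T]$ is within total variation distance*
$$C\,\ell\,(1+T)\,\big(e^{-ct}+M^{-1/2}\big)$$
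*of that of $\ell$ independent stationary Poisson neurons. Here a Poisson neuron of class $i$ receives independent Poisson streams of rates $\nu_i$ and $a_{ij}\beta_j^*$, $j\le K$.*

*(c) For $t\ge 1$, the empirical rates $\beta^M_i=M^{-1}\sum_n\lambda_{n,i}$ satisfy*
$$\mathbb E\int_t^{t+1}|\beta^M-\beta^*|^2\le C\big(e^{-ct}+M^{-1}\big).$$

*In particular, for the stationary network, (b) and (c) hold without the term $e^{-ct}$.*

So the limits $t\to\infty$ and $M\to\infty$ can be taken in either order. For these networks, independence emerges from every initial state along any sequence of times $t_M\to\infty$.

The second theorem concerns the classical mean-field equations for leaky neurons:
$$dV_i=\Big(I_i-\mu_iV_i+\sum_jJ_{ij}\beta_j(t)\Big)dt-V_i(t-)\,dN_i,\qquad \beta_j=b_j+\mathbb EV_j. \tag{2}$$
Here $N_i$ has intensity $b_i+V_i(t-)$, with $\mu_i>0$ and $I_i,J_{ij}\ge0$. Solutions are taken nonnegative with locally bounded means.

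**Theorem 2.** *(a) If all $b_i>0$, then (2) has unique stationary marginal laws. The marginals of every solution converge to them exponentially fast in the bounded-Lipschitz distance.*

*(b) If $K=1$, $b=I=0$ and $J>\mu$, every solution with $\mathbb P(V(0)>0)>0$ converges in law to the unique nonzero stationary law.*

With $\mu=\lambda$ and $J=1+\lambda$, part (b) proves, for a linear firing rate, the convergence that Fournier and Löcherbach [10] left open for $\lambda>0$. It also covers the supercritical linear model of Robert and Touboul [14].

**Scope.** In Theorem 1 the graph, the base rates and the $\mu_i$ are arbitrary, but all synapses onto a given neuron have the same weight. The conjecture of [3] also allows unequal weights onto one neuron, and relaxation. We do not settle those cases for replica networks.

**Method.** The main step is Theorem 5, which bounds the nonlinear $L^2$ gain from relative input rate to relative output rate by $1-b/\beta^*$. In relative units every network couples its neurons through a substochastic matrix, however strong the coupling. Stability then follows by the small-gain argument of control theory [18, 19].

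## 2. One neuron and the limit equation

Consider a Poisson neuron with locally integrable input $B\ge0$ and finite initial mean. Put $z=\mu\,\mathbb EZ$, $w=\mu^2\,\mathbb EZ^2$ and $\beta=b+z$. Compensating the jumps gives
$$\dot z=\mu B-bz-w. \tag{3}$$
In particular, $w$ is locally integrable.

Throughout, $s=e^{-\mu\tau}$ for $\tau\ge0$. A dot denotes $\partial_t$, and a prime on a function of $\tau$ denotes $\partial_\tau$. Let $R(t,\tau)=\mathbb E\,s^{Z(t)}$ and $f=-R'\ge0$. The forward equation reads
$$\dot R=R'-\big(b+B(1-s)\big)R+\beta,\qquad \dot f=f'-bf+B\big((1-s)R\big)', \tag{4}$$
and $f(t,0)=\beta-b$.

We have $f\le zs$ and $|f'|\le ws$. Hence $t\mapsto f$ is locally absolutely continuous in $L^2(e^{\mu\tau}d\tau)$, and the integrations by parts below are valid for almost every $t$.

For a signed measure $p$ on $\mathbb N_0$ with finite first moment, set
$$f_p=\mu\sum_nnp_ns^n,\qquad \|p\|^2=\int_0^\infty e^{\mu\tau}f_p^2\,d\tau .$$
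Then $\|p-\tilde p\|$ is a distance on probability laws with finite mean. The point masses $\mathbf 1_n$ satisfy
$$\|\mathbf 1_n\|^2\le\mu n,\qquad \|\mathbf 1_{n+1}-\mathbf 1_n\|^2\le\mu. \tag{5}$$
The second bound holds because $s^n$ and $ns^{n-1}(1-s)$ both lie in $[0,1]$. By convexity, a probability law satisfies $\|p\|^2\le z$.

**Lemma 3.** *Two Poisson neurons with laws $p,\tilde p$ and inputs $B,\tilde B$ satisfy*
$$\frac d{dt}\|p-\tilde p\|^2\le-(\beta-\tilde\beta)^2-2b\|p-\tilde p\|^2+2\sqrt\mu\,|B-\tilde B|\,\|p-\tilde p\|.$$

*Proof.* Let $\delta=f-\tilde f$ and $D=\int_0^\tau\delta=\tilde R-R$. Then
$$\dot\delta=\delta'-b\delta-B\big((1-s)D\big)'+(B-\tilde B)\big((1-s)\tilde R\big)'.$$
Multiply by $2e^{\mu\tau}\delta$ and integrate. The first term gives at most $-\delta(0)^2$. The third gives
$$-B\Big(\mu D(\infty)^2+2\int_0^\infty e^{\mu\tau}(1-s)\delta^2\,d\tau\Big)\le0.$$
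Finally, $((1-s)\tilde R)'$ is the transform of $\sum_n\tilde p_n(\mathbf 1_{n+1}-\mathbf 1_n)$, whose norm is at most $\sqrt\mu$. ∎

The *limit equation* consists of $K$ Poisson neurons with inputs
$$B_i(t)=\nu_i+\sum_ja_{ij}\beta_j(t).$$
In Sections 2–5 we allow arbitrary $a_{ij}\ge0$. Put $d(p,\tilde p)^2=\sum_i\|p_i-\tilde p_i\|^2$, using $\mu_i$ in the $i$th norm.

**Well-posedness.** Consider the map from prescribed presynaptic rates $\beta^{\rm in}$ to the resulting rates $\beta^{\rm out}$. Lemma 3 gives
$$\frac d{dt}d^2+|\beta^{\rm out}-\tilde\beta^{\rm out}|^2\le\tfrac12|\beta^{\rm in}-\tilde\beta^{\rm in}|^2+Cd^2.$$
For a fixed initial law, this map is therefore a contraction on the nonnegative functions in $L^2([0,T],e^{-Ct}dt)$. So the limit equation defines a semiflow $\varphi_t$, and any two solutions satisfy
$$\frac d{dt}d^2+\tfrac12|\beta-\tilde\beta|^2\le Cd^2. \tag{6}$$

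**Moments.** By (3), $Y=\sum_iz_i$ satisfies $\dot Y\le C(1+Y)-\sum_iw_i$, and $\sum_iw_i\ge Y^2/K$. The quadratic damping gives, uniformly in the initial law,
$$\sum_iz_i(t)+\int_t^{t+1}\sum_iw_i\le C\qquad(t\ge1/2). \tag{7}$$

**Equilibria.** The function $F$ is continuous, and (3) gives $F(B)\le b+\sqrt{\mu B}$. Brouwer's theorem on a large cube yields a solution $\beta^*$ of (1). Fix one, and let $\pi$ be the corresponding fixed point of $\varphi_t$.

For one neuron with constant input $B^*$, write
$$G=B^*(1-s),\qquad h=b+G,\qquad k=h'=\mu B^*s,\qquad S(\tau)=e^{-\int_0^\tau h}.$$
Let $u(\tau)=\sum_n\pi_ns^n$. By (4), $u'=hu-\beta^*$. Thus $(uS)'=-\beta^*S$ and $\beta^*\int_0^\infty S=1$, which is the formula for $F$.

## 3. Two a priori bounds

**Lemma 4.** *There is $T_0$, independent of the initial law, such that in every solution of the limit equation each neuron satisfies, for $t\ge T_0$,*
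$$(1-s)f\le\tfrac38\,\mu s\quad\text{for all }\tau,\qquad B\le\tfrac85B^*. \tag{8}$$

*Proof.* Solving (4) along characteristics gives
$$R(t,\tau)=R(0,t+\tau)E_0+\int_0^t\beta(r)E_r\,dr,$$
where
$$E_r=\exp\Big(-\int_r^t\big[b+B(v)(1-e^{-\mu(t-v)}s)\big]dv\Big).$$
As a function of $s$, each $E_r$ is a multiple of a Poisson generating function. So the law of $Z(t)$ is a mixture of Poisson laws plus a positive measure of mass at most $e^{-bt}$.

*First bound.* We have $(1-s)f/(\mu s)=\mathbb E[Zs^{Z-1}(1-s)]$. The integrand is at most $1$. Its mean under a Poisson law of parameter $\lambda$ is $\lambda(1-s)e^{-\lambda(1-s)}\le1/e$. Since $1/e<3/8$, the first bound follows.

*Second bound.* The non-Poisson part contributes at most $e^{-bt/2}\sqrt w$ to $z$. If $z_P$ is the contribution of the Poisson mixture, then
$$w-\mu z\ge z_P^2\ge z^2-2e^{-bt/2}w.$$
By (3),
$$\dot z\le\mu B-bz-\frac{\mu z+z^2}{1+2e^{-bt/2}}. \tag{9}$$

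Let $L=\max_i\limsup_{t\to\infty}\sup\beta_i(t)/\beta_i^*$, where the supremum is over initial laws. It is finite by (7). Suppose $L>1$, and consider a class attaining the maximum. Its input satisfies $\limsup_t\sup B\le LB^*$. Scalar comparison in (9), started from the uniform bound (7), gives
$$(L\beta^*-b)(\mu+L\beta^*)\le L\mu B^*. \tag{10}$$

Put $Q=\int S\cdot\int h^2S$. Since $\int h^2S=b+\int kS$ and $k=\mu(b+B^*-h)$, we have
$$\mu B^*=Q\beta^{*2}-b\beta^*+\mu(\beta^*-b).$$
Substituting in (10) gives $L\beta^{*2}\le Q\beta^{*2}-\mu b(1-1/L)$. Hence $L\le Q$.

Let $H=\int_0^\tau h$, and let $T_1,T_2$ be independent with density $hS$. Then $H(T_1)$ and $H(T_2)$ are standard exponentials. The function $h$ is nondecreasing. The function $h^2/H$ is nonincreasing, because $h^2-2kH$ starts at $b^2$ and has derivative $-2k'H\ge0$. Therefore
$$Q=\mathbb E\cosh\log\frac{h(T_1)}{h(T_2)}\le\mathbb E\cosh\Big(\frac12\log\frac{H(T_1)}{H(T_2)}\Big)=\Gamma(\tfrac32)\Gamma(\tfrac12)<\frac85 .$$
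Thus $L<8/5$, which proves the second bound. ∎

## 4. The gain inequality

**Theorem 5.** *Fix $b,\mu,B^*>0$, with stationary law $\pi$ and rate $\beta^*$. There is a functional $\mathcal V$ with $0\le\mathcal V(p)\le C\|p-\pi\|^2$ such that every Poisson neuron satisfies*
$$\frac d{dt}\mathcal V(p)+\Big(\frac\beta{\beta^*}-1\Big)^2\le\Big(1-\frac b{\beta^*}\Big)^2\Big(\frac B{B^*}-1\Big)^2$$
*at almost every time at which (8) holds.*

Rescale time so that $\beta^*=1$. This preserves (8). Put $m=-u'>0$. Then
$$m=1-hu,\qquad m'=hm-ku\le0,\qquad u(0)=1,\qquad m(0)=1-b. \tag{11}$$

### The stationary profile

**Lemma 6.** *(i) $ku^2/m$ is nonincreasing. (ii) $m\le u^{3/2}$.*

*Proof.* (i) Let $N$ have law proportional to $\pi_ns^n$. Then $-u'/u=\mu\mathbb EN$ and $-m'/m=\mu\mathbb EN^2/\mathbb EN$. So (i) is equivalent to $\mathbb EN(N-1)\le2(\mathbb EN)^2$.

The ratio $\pi_{n+j}/\pi_n$ decreases in $n$. Hence $N-j$, conditioned on $N\ge j$, is stochastically smaller than $N$. It follows that
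$$\tfrac12\mathbb EN(N-1)=\sum_{j\ge1}\mathbb E(N-j)_+\le\mathbb EN\sum_{j\ge1}\mathbb P(N\ge j)=(\mathbb EN)^2.$$

(ii) We prove an analogue of Sampford's inequality for the Mills ratio [17]. Let $g=m/u=1/u-h$ and
$$v=(1/g)'=\operatorname{Var}N/(\mathbb EN)^2\ge0.$$
From $g'=g/u-k$ and $g\le1/u$ we get
$$v'=\frac{k'}{g^2}+\frac{v-1}u+2gv^2\le\frac{(2v-1)(v+1)}u .$$
If $v(\tau_0)<1/2$, then $v'\le2v(\tau_0)-1<0$ from $\tau_0$ on, contradicting $v\ge0$. So $v\ge1/2$, and
$$-m'/m=(1+v)g\ge-\tfrac32\,u'/u.$$
Integrate, using $m(0)\le1$. ∎

### A Hardy-type inequality

For $0\le y<1$, define
$$\xi=(1-y)^{-3/2},\qquad \Omega_0(y)=\xi^2e^{-2(\xi-1)/3}.$$
Let $y_*=1-3^{-2/3}$ and $\bar y=1-7^{-2/3}$, corresponding to $\xi=3$ and $\xi=7$. The function $\Omega_0$ starts at $1$, increases until $y_*$, and then decreases to $\Omega_0(\bar y)=49e^{-4}<1$. Set
$$\eta=0.38\ \text{ on }[0,y_*],\qquad \eta=5/16\ \text{ on }(y_*,\bar y].$$

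**Lemma 7.** *Let $0<y_1\le\bar y$. Let $\Omega>0$ be $C^1$ on $[0,y_1)$, with $\Omega/\Omega_0$ nonincreasing. Assume that $y_1=\bar y$ or $\Omega(y_1-)=0$. Then, for every bounded $C^1$ function $D$ with $D(0)=0$ and every $X\in\mathbb R$,*
$$\int_0^{y_1}D^2\,d\Omega\le\int_0^{y_1}\eta\,(1-y)\,\Omega\,(\partial_yD-X)^2\,dy .$$

*Proof. Step 1: three estimates.* Let $\varpi=\eta(1-y)\Omega_0=\eta\,\xi^{4/3}e^{-2(\xi-1)/3}$ and $A=2.64$. We claim that, for $y\le y_*$ and $y\le p\le\bar y$,
$$\int_0^y\frac1\varpi\le Ay,\qquad \int_y^p\frac1\varpi\le2A(p-y),\qquad A\int_0^{y_*}y\,d\Omega_0<1. \tag{12}$$

The function $\xi^{4/3}e^{-2(\xi-1)/3}$ is log-concave and is at least $1$ at $\xi=1$ and $\xi=3$. So $1/\varpi\le1/0.38<A$ on $[0,y_*]$, which gives the first estimate.

On $(y_*,\bar y]$ the function $1/\varpi$ is increasing. For the second estimate it is therefore enough to bound its average there by $2A$. We have
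$$\int_{y_*}^{\bar y}\frac{dy}\varpi=\frac{32}{15}\int_3^7\xi^{-3}e^{2(\xi-1)/3}\,d\xi.$$
The last integrand is convex. At $\xi=3,4,5,6,7$ it is below $0.141,\ 0.116,\ 0.116,\ 0.130,\ 0.160$. The trapezoid rule bounds the right side by $1.094$, whereas $2A(\bar y-y_*)>5.28\times0.2074>1.095$.

For the third estimate, $y_*\Omega_0(y_*)<1.232$. By concavity, $\xi^{1/3}\ge1+0.22(\xi-1)$ on $[1,3]$, so
$$\int_0^{y_*}\Omega_0\,dy\ge\frac23\int_0^2(1+0.22r)e^{-2r/3}\,dr>0.863.$$
Hence $\int_0^{y_*}y\,d\Omega_0<0.37<1/A$.

*Step 2: a two-point bound.* Put $\mathcal E(p)=\int_0^p\varpi(\partial_yD-X)^2\,dy$. For $y\le y_*$ and $y<p<y_1$, let $r=y/p$ and
$$\zeta=D(y)-rD(p)=\int_0^p(\mathbf 1_{[0,y]}-r)(\partial_yD-X).$$
By Cauchy–Schwarz and (12),
$$\zeta^2\le\big[(1-r)^2Ay+2Ar^2(p-y)\big]\mathcal E(p)=Ay(1-r^2)\mathcal E(p).$$
Also $D(y)^2=(rD(p)+\zeta)^2\le D(p)^2+\zeta^2/(1-r^2)$. Therefore
$$D(y)^2-D(p)^2\le Ay\,\mathcal E(p). \tag{13}$$

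*Step 3: truncations of $\Omega_0$.* For $L<y_1$, let $\sigma$ be the measure $d\Omega_0$ on $[0,L]$ minus an atom of mass $\Omega_0(L)$ at $L$. Its positive part $\sigma_+$ is $d\Omega_0$ on $[0,L\wedge y_*]$. Its negative part $\sigma_-$ lives on $[L\wedge y_*,L]$ and has larger mass. Integrating (13) against $\sigma_+(dy)\sigma_-(dp)/|\sigma_-|$ and using (12) gives
$$\int_0^LD^2\,d\Omega_0-\Omega_0(L)D(L)^2\le\mathcal E(L). \tag{14}$$
If $y_1=\bar y$, the same argument applies without the atom, because $\Omega_0(\bar y)<\Omega_0(0)$. It gives
$$\int_0^{\bar y}D^2\,d\Omega_0\le\mathcal E(\bar y). \tag{15}$$

Finally, let $q=\Omega/\Omega_0$. Integrate (14) against $-dq(L)$. If $y_1=\bar y$, add $q(y_1-)$ times (15). By Fubini's theorem, the result is the stated inequality. ∎

### Proof of Theorem 5

Write
$$x=B/B^*,\quad X=x-1,\quad \delta=f-m,\quad U=\delta/m\ge-1,\quad D=\int_0^\tau\delta=u-R.$$
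Hypothesis (8) says that $Gf\le\frac38k$ and $0\le x\le\frac85$. By (4) and (11),
$$\dot\delta=\delta'-h\delta+X(ku-Gf)-xkD,\qquad \delta(0)=\beta-1.$$

Let $\tau_1=\inf\{\tau:u(\tau)\le7^{-2/3}\}\in(0,\infty]$. Define
$$\omega=\frac Sm\ \text{ on }[0,\tau_1),\qquad \omega=\frac{S(\tau_1)}{m(\tau_1)}e^{-2b(\tau-\tau_1)}\ \text{ on }[\tau_1,\infty),\qquad \Omega=\omega k.$$
By Lemma 6(i), $\Omega\le CS$ before $\tau_1$. After $\tau_1$ it decreases exponentially. So $\Omega$ is bounded and tends to $0$, and
$$W=\int_0^\infty\omega\delta^2\,d\tau\le C\|p-\pi\|^2.$$
Integration by parts gives
$$\dot W=-\frac{(\beta-1)^2}{m(0)}+\int_0^\infty\mathcal I\,d\tau+x\int_0^\infty D^2\,d\Omega, \tag{16}$$
where
$$\mathcal I=-(\omega'+2h\omega)\delta^2+2X\omega\delta(ku-Gf).$$

**The region $\tau<\tau_1$.** Let $a=Sku=-(Sm)'$. By (11), $\omega'+2h\omega=a/m^2$. Hence
$$\mathcal I=aX^2-a(U-X)^2-2SGf\,XU.$$
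We claim that, with $\eta$ evaluated at $y=1-u$,
$$\mathcal I\le aX^2-x\eta\,a(U-X)^2. \tag{17}$$
If $XU\ge0$, this follows from $x\eta<1$. If $XU<0$, then $4|XU|\le(U-X)^2$, so it suffices to show that
$$1-\frac{Gf}{2ku}\ge x\eta.$$
The left side is at least $1-3/(16u)$. There are three cases.

- If $u\ge3^{-2/3}$, then $1-3/(16u)>0.608=\frac85\times0.38$.
- If $7^{-2/3}<u<3^{-2/3}$ and $x\le1$, then $1/u<11/3$, so $1-3/(16u)>5/16$.
- If $7^{-2/3}<u<3^{-2/3}$ and $x>1$, then $U<0$. So $Gf\le hm\le ku$, and the left side is at least $\frac12=\frac85\cdot\frac5{16}$.

This proves (17).

**The region $\tau>\tau_1$.** Let $\gamma=ku-Gm=bm-m'\ge0$. Here $\omega'+2h\omega=2G\omega$, so
$$\mathcal I=2\omega m\,(\gamma XU-xGmU^2).$$
By Lemma 6(i),
$$G(\tau)=\int_0^\tau\frac{ku^2}m\Big(\frac1u\Big)'\ge\frac{ku^2}m\Big(\frac1u-1\Big).$$
Since $u\le1/2$ in this region, $Gm\ge ku/2$, that is, $Gm\ge\gamma$.

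Next, $XU-xU^2\le X^2$. This is immediate if $U$ lies between $0$ and $X$. Otherwise $U(U-X)\ge0$, and it follows from
$$X^2-XU+xU^2=X^2(1+U)+xU(U-X).$$
Consequently
$$\mathcal I\le2\omega m\gamma X^2=-(\omega m^2)'X^2. \tag{18}$$

**The nonlocal term.** Before $\tau_1$ we also have $a=-(\omega m^2)'$. So the coefficients of $X^2$ in (17) and (18) integrate to $\omega(0)m(0)^2=m(0)$. As $\Omega$ decreases after $\tau_1$, (16) yields
$$\dot W+\frac{(\beta-1)^2}{m(0)}\le m(0)X^2+x\Big[\int_0^{\tau_1}D^2\,d\Omega-\int_0^{\tau_1}\eta a(U-X)^2\,d\tau\Big]. \tag{19}$$

Change variable to $y=1-u$. Then $\partial_yD=U$, $a\,d\tau=(1-y)\Omega\,dy$ and $\xi=u^{-3/2}$. By both parts of Lemma 6,
$$(\log\Omega)'\le-h+\frac{2m}u=\frac mu\Big(3-\frac1m\Big)\le\frac mu(3-\xi)=(\log\Omega_0)'.$$
If $\tau_1<\infty$, the range of $y$ ends at $\bar y$. Otherwise $\Omega$ tends to $0$ at the end of the range. In both cases Lemma 7 shows that the bracket in (19) is nonpositive.

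Taking $\mathcal V=m(0)W$, with $m(0)=1-b$, proves the theorem. ∎

## 5. Global stability of the limit equation

**Theorem 8.** *For every nonnegative matrix $(a_{ij})$ and every initial law $p$ with finite means,*
$$d(\varphi_tp,\pi)\le Ce^{-ct}\,d(p,\pi).$$
*Moreover, for $t\ge1$ and uniformly in $p$,*
$$d(\varphi_tp,\pi)^2+\int_t^{t+1}|\beta-\beta^*|^2\le Ce^{-ct}.$$

*Proof.* Let $X_i=\beta_i/\beta_i^*-1$ and $\kappa=\max_i(1-b_i/\beta_i^*)<1$. If $B_i^*>0$, then
$$\frac{B_i}{B_i^*}-1=\sum_jP_{ij}X_j,\qquad P_{ij}=\frac{a_{ij}\beta_j^*}{B_i^*}\ge0,\qquad \sum_jP_{ij}\le1.$$
Lemma 4, Theorem 5 and Jensen's inequality give, for $T>T_0$,
$$\int_{T_0}^TX_i^2\le C\,d(\varphi_{T_0}p,\pi)^2+\kappa^2\max_j\int_{T_0}^TX_j^2.$$
If $B_i^*=0$, then $B_i\equiv0$, and the same inequality follows from Lemma 3. Maximize over $i$, absorb the last term, and use (6) on $[0,T_0]$. This gives
$$\int_0^\infty|\beta-\beta^*|^2\le C\,d(p,\pi)^2.$$

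Write $\Delta(t)=d(\varphi_tp,\pi)^2$. Lemma 3 gives $\dot\Delta\le-c\Delta+C|\beta-\beta^*|^2$. Hence there is $C_1$, independent of $p$, with
$$\sup_t\Delta(t)\le C_1\Delta(0),\qquad \int_0^\infty\Delta\le C_1\Delta(0).$$

We finish with Datko's argument [7]. The first bound, applied from time $r\le t$, gives $\Delta(t)\le C_1\Delta(r)$. Integrating over $r$ gives $t\Delta(t)\le C_1^2\Delta(0)$. So for $T_*=4C_1^2$,
$$d(\varphi_{T_*}p,\pi)\le\tfrac12d(p,\pi). \tag{20}$$
Iteration proves the first claim. The second follows from (5), (6) and (7). ∎

Every solution of (1) gives a fixed point of $\varphi_t$. Theorem 8 therefore proves Theorem 1(a).

## 6. Finitely many replicas

All bounds below are uniform in the initial state, so we may take it deterministic. The total count is dominated by a linear birth process with bounded jumps. Thus all moments are locally bounded in time, which justifies Dynkin's formula.

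Let $p_i^M$ be the empirical law of class $i$. Define $z_i^M,w_i^M,\beta_i^M$ and $B_i^M$ from these laws as in Section 2. Neuron $(n,i)$ receives arrivals at rate
$$B_{n,i}=B_i^M+\frac1{M-1}\sum_ja_{ij}(\beta_j^M-\lambda_{n,j})\le2B_i^M. \tag{21}$$
The average of $B_{n,i}$ over $n$ is $B_i^M$. So (3) holds in expectation, and the proof of (7) gives
$$\sum_i\mathbb Ez_i^M(t)+\int_t^{t+1}\sum_i\mathbb Ew_i^M\le C\qquad(t\ge1/2). \tag{22}$$
In particular, the countable-state chain has a stationary law.

Also, $\frac d{dt}\mathbb EZ_{n,i}\le2\,\mathbb EB_i^M-\mu_i(\mathbb EZ_{n,i})^2$. Hence
$$\mathbb E\lambda_{n,i}(t)\le C\qquad(t\ge1). \tag{23}$$

### Proof of Theorem 1(c)

By (5) and (21), the drift of $f_{p_i^M}$ is the right side of (4) with input $B_i^M$, plus an error of norm at most $C|\beta^M|/M$.

A spike of $(n,j)$ moves $p^M$ by a squared distance at most $C(1+Z_{n,j})/M^2$. An external arrival moves it by a squared distance at most $C/M^2$. So the sum over all jumps of rate times squared size is at most $C(1+\sum_iw_i^M)/M$.

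Fix $t\ge1$. Let $\tilde p$ solve the limit equation from time $t$, started from either $p^M(t)$ or $\pi$. Dynkin's formula and the computation leading to (6) give, for $r\ge t$,
$$\frac d{dr}\mathbb E\,d(p^M,\tilde p)^2+\tfrac12\mathbb E|\beta^M-\tilde\beta|^2\le C\,\mathbb E\,d(p^M,\tilde p)^2+\frac CM\Big(1+\sum_i\mathbb Ew_i^M\Big). \tag{24}$$

With the first choice of $\tilde p$, Gronwall's lemma and (22) give
$$\mathbb E\,d\big(p^M(t+T_*),\varphi_{T_*}p^M(t)\big)^2\le C/M.$$
Let $\varepsilon(t)^2=\mathbb E\,d(p^M(t),\pi)^2$, which is bounded for $t\ge1$ by (22). Then (20) gives
$$\varepsilon(t+T_*)\le\tfrac12\varepsilon(t)+CM^{-1/2}.$$
Therefore $\varepsilon(t)\le C(e^{-ct}+M^{-1/2})$. Integrating (24) over $[t,t+1]$ with $\tilde p=\pi$ proves (c). ∎

### Proof of Theorem 1(b)

Let $\mathcal A$ be the set of $\ell$ tagged neurons. We may assume $\ell\le\sqrt M$, since otherwise the bound is trivial. Call the system of independent Poisson neurons the *ideal system*.

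Let $\Lambda(r)$ be the sum, over all types of event involving tagged neurons, of the absolute difference between the true rate and the ideal rate at the current tagged counts.

A single spike involves two or more tagged neurons, as emitter or recipients, at rate at most
$$\frac{C\ell^2}M|\beta^M|+\frac{C\ell}M\sum_{(n,i)\in\mathcal A}\lambda_{n,i}.$$
Apart from these events, only the arrival rates differ between the two systems. Using (21) for each source class,
$$\Lambda\le C\ell|\beta^M-\beta^*|+\frac{C\ell^2}M|\beta^M|+\frac{C\ell}M\sum_{(n,i)\in\mathcal A}\sum_j\lambda_{n,j}.$$
By part (c) and (23),
$$\mathbb E\int_r^{r+1}\Lambda\le C\ell\big(e^{-cr}+M^{-1/2}\big)\qquad(r\ge1). \tag{25}$$

Let $\mathcal P_r$ be the ideal semigroup, $\pi_{\mathcal A}$ its stationary product law, and $\psi$ a function of the tagged counts with values in $[0,1]$. Each ideal neuron has a state-independent reset clock of rate at least $b_0=\min_ib_i$. Changing one initial count therefore changes $\mathcal P_r\psi$ by at most $e^{-b_0r}$.

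An event changes at most $K+1$ counts. Dynkin's formula for $\mathcal P_{t-r}\psi(Z_{\mathcal A}(r))$ thus gives
$$\big|\mathbb E\psi(Z_{\mathcal A}(t))-\pi_{\mathcal A}(\psi)\big|\le\ell e^{-b_0(t-1)}+(K+1)\int_1^te^{-b_0(t-r)}\,\mathbb E\Lambda(r)\,dr.$$
By (25), this is at most $C\ell(e^{-ct}+M^{-1/2})$.

Now couple the tagged counts at time $t$ maximally with those of the stationary ideal system. While the two histories agree, let each type of event occur in both systems at the smaller of its two rates. A first disagreement then occurs in $(t,t+T]$ with probability at most $\mathbb E\int_t^{t+T}\Lambda$. Applying (25) proves (b).

For the stationary network, the laws in (b) and (c) do not depend on $t$, so we may let $t\to\infty$. ∎

## 7. Proof of Theorem 2

We use a Poisson representation, in the spirit of [11]. Consider one coordinate of (2), and write its drift as $\mu(B(t)-V)$. Its generator is
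$$\mathcal L\psi(v)=\mu(B-v)\,\partial_v\psi(v)+(b+v)\big(\psi(0)-\psi(v)\big).$$
Let $\chi_n(v)=e^{-v/\mu}(v/\mu)^n/n!$, with $\chi_{-1}=0$. The identities $\mu\,\partial_v\chi_n=\chi_{n-1}-\chi_n$ and $v\chi_{n-1}=\mu n\chi_n$ give
$$\mathcal L\chi_n=B(\chi_{n-1}-\chi_n)-(b+\mu n)\chi_n+(b+v)\mathbf 1_{\{n=0\}}.$$
So $p_n=\mathbb E\chi_n(V)$ solves the forward equation of the Poisson neuron, and $\mu\sum_nnp_n=\mathbb EV$. That chain is nonexplosive, so $p$ is its law. Thus (2) maps to the limit equation with $a_{ij}=J_{ij}/\mu_i$ and $\nu_i=I_i/\mu_i$, and the firing rates are the same.

**Part (a).** Let $V_i^*$ be the stationary process with constant input $B_i^*$. It exists because the process regenerates at its spikes. By the representation, its rate is $F_i(B_i^*)=\beta_i^*$, so these processes solve (2).

For any solution, Theorem 8 gives, for $t\ge2$,
$$\varepsilon_t:=\mu_i\int_{t/2}^t|B_i-B_i^*|\le Ce^{-ct}.$$
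Drive $V_i$ and $V_i^*$ by the same Poisson measure. With probability at least $1-e^{-b_it/2}$, the common clock of rate $b_i$ resets both during $[t/2,t]$. From then until time $t$, they differ by at most $\varepsilon_t$ unless one spikes without the other. That has probability at most $t\varepsilon_t$. This proves exponential convergence, and hence uniqueness.

**Part (b).** We adapt the $L^1$ argument used in [10] for the case without leak. Here $B=\alpha\beta$ with $\alpha=J/\mu>1$.

When $b=0$, the stationary mass $\pi_0$ decreases continuously from $1$ to $0$ as the input rate increases, and $F(B)=B\pi_0$. So there is a unique positive equilibrium input $B^*$, given by $\pi_0=1/\alpha$. As in (a), it corresponds to a stationary solution $V^*$.

Let $\zeta=p-\pi$ and $\rho_n=\alpha(\pi_{n-1}-\pi_n)$ for $n\ge1$. The $\rho_n$ are nonnegative and sum to $1$. Subtract the forward equations, using $B-B^*=\alpha\mu\sum_ll\zeta_l$ and $\sum_l\zeta_l=0$. This gives $\dot\zeta_0=-B\zeta_0$ and, for $n\ge1$,
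$$\dot\zeta_n=B(\zeta_{n-1}-\zeta_n)-\mu n\zeta_n+\mu\rho_n\Big(\sum_{l\ge1}(l-1)\zeta_l-\zeta_0\Big).$$
Multiplying by $\operatorname{sign}\zeta_n$ and summing over $n\ge0$,
$$\frac d{dt}\|\zeta\|_{\ell^1}\le-\mu\|\zeta\|_{\ell^1}+2\mu|\zeta_0|.$$

Suppose $\int_0^\infty B<\infty$. Then $\beta\to0$ along a sequence of times, and $\zeta_0\to1-\pi_0$ along it. This is impossible, because $p_0(0)<1$ gives $\zeta_0(t)\le\max(\zeta_0(0),0)<1-\pi_0$.

Hence $\int_0^\infty B=\infty$, so $\zeta_0\to0$ and $\|\zeta\|_{\ell^1}\to0$. Since $\sum_np_ns^n=\mathbb Ee^{-(1-s)V/\mu}$, the Laplace transform of $V(t)$ converges to that of $V^*$ on $[0,1/\mu]$. This implies convergence in law, and uniqueness of the nonzero stationary law follows. ∎
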